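\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tp}{{}^t\!}
\newcommand{\Proof}{{\it Proof.}\quad}

\title[Products of three symmetric matrices]{Integral matrices as products of three integral symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11C20, 15A23, 11E12, 11A07}
\keywords{symmetric matrix, bilinear form, ideal class, primitive root.}

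\begin{document}
\maketitle

\section{Introduction}
For a matrix $A\in M_n(\Z)$, let $\nu(A)$ be the least positive integer $k$ such that
\[ A=S_1S_2\cdots S_k,\qquad S_i\in M_n(\Z),\quad \tp S_i=S_i. \]
This number is finite. Indeed, if $A=UDV$ with $U,V\in\GL_n(\Z)$ and $D$ diagonal, then $A=(U\,\tp V^{-1})(\tp VDV)$, and every elementary matrix is a product of two symmetric matrices. Our aim is to determine the supremum of $\nu$ on $M_n(\Z)$.

The problem has the following history. Frobenius \cite{FR} proved that every square matrix over a field is a product of two symmetric matrices (see also \cite{TZ}). O. Taussky took up the question over $\Z$ and found that ideal classes obstruct it. Transposition is related to inversion of ideal classes \cite{TA1}. If a matrix with characteristic polynomial $X^2-m$, where $m\equiv2,3\pmod 4$ is square free, is a product of two integral symmetric matrices, then its ideal class has order dividing four (cf.\ \cite{TA2}, \cite{TA3}). The general relation between pairs of integral symmetric matrices and square roots of ideal classes was found by M. Bhargava \cite{BH} for $n=3$ and by M. Wood \cite{WO} for all $n$. M. Newman \cite{NE} studied longer products. He completed primitive vectors to symmetric matrices in $\SL_n(\Z)$ for $n\geq3$, and obtained bounded factorizations in $\SL_n$ over fields. The theorem of Carter and Keller \cite{CK} on bounded generation gives $\nu(A)=O(n^2)$ for $n\geq 3$. We know of no earlier determination of the best bound for any $n\geq3$.

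We show that a single additional factor removes every obstruction.

\begin{mainthm}\label{thm:MAIN}
If $n\geq3$, then every matrix in $M_n(\Z)$ is a product of three symmetric matrices in $M_n(\Z)$.
\end{mainthm}

Neither the number of factors nor the bound on $n$ can be lowered.

\begin{mainthm}\label{thm:SHARP}
For each $n\geq3$, some $A\in\SL_n(\Z)$ has $\nu(A)=3$. The function $\nu$ is unbounded on $\SL_2(\Z)$.
\end{mainthm}

To prove Theorem \ref{thm:MAIN}, we look for a matrix $N$ of prescribed determinant such that $AN$ is symmetric and the ideal class of $N$ is trivial. The determinant is the difficult condition. We meet it by twisting a part of $N$ by a power of a unit in a quadratic order, and we find the exponent by means of a primitive root. The unit is of Richaud--Degert type \cite{DE}. Primitive roots were used to shorten factorizations by Cooke and Weinberger \cite{CW}. The method of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} supplies the ones we need without any unproved hypothesis.

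Section 2 contains the linear algebra. We treat singular matrices in Section 3. Section 4 constructs $N$ over the $\ell$-adic integers, and Section 5 solves the congruences which arise from the twisting. We complete the proof of Theorem \ref{thm:MAIN} in Section 6 and prove Theorem \ref{thm:SHARP} in Section 7.

\section{Bilinear forms and cyclic matrices}
We put $L=\Z^n$ and $\beta(x,y)=\tp xAy$. The letter $\ell$ denotes a prime number, and $L_\ell=L\otimes\Z_\ell$. An endomorphism $N$ of a lattice of rank $n$ is \textit{cyclic} if the lattice has a basis $w,Nw,\dots,N^{n-1}w$. The first lemma is classical.

\begin{lem}\label{lem:CYCLIC}
If $N\in M_n(\Z)$ is cyclic, then $\nu(M)\leq2$ for all $M\in\Z[N]$.
\end{lem}
\Proof
Identify $L$ with $\Z[X]/(f)$, where $f$ is the characteristic polynomial of $N$. Pair two elements by taking the coefficient of $X^{n-1}$ in their product reduced modulo $f$. The matrix $T$ of this pairing is symmetric and unimodular, and $TM$ is symmetric. We have $M=T^{-1}(TM)$.
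\qed

\begin{lem}\label{lem:RANKONE}
If $A+\tp A$ has rank at most one, then $\nu(A)\leq3$.
\end{lem}
\Proof
We can write $A=\kappa u\,\tp u+A_0$, where $\kappa\in\Z$, $u\in\Z^n$ and $A_0$ is integral and alternating. After a change of basis, $A_0$ is a direct sum of alternating blocks of size two and a zero block. Acting by $\SL_2(\Z)$ on each block of size two, we make the second coordinate of $u$ in that block vanish. Let $A'=\tp UAU$ be the resulting matrix, and let $E$ be the diagonal matrix which changes the signs of these second coordinates. Then $A'E$ is symmetric, and
\[ A=(\tp U^{-1}A'EU^{-1})(UE\,\tp U)(\tp U^{-1}U^{-1}). \]
\qed

For a subspace or sublattice $F$, we put $F^\perp=\{y\,|\,\beta(F,y)=0\}$. Note that $\beta(F^\perp,F)$ need not vanish.

\begin{lem}\label{lem:NONALT}
Let $\beta$ be a non-alternating bilinear form of rank at least two over $\Q$. For all $x$ in a nonempty Zariski open set, $\beta(x,x)\neq0$ and $\beta$ is non-alternating on $x^\perp$.
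\end{lem}
\Proof
The nonzero quadratic form $\beta(x,x)$ vanishes on at most two hyperplanes. The vectors $x$ for which $\beta(x,\cdot)$ vanishes on a given hyperplane form a proper subspace.
\qed

We shall often use two elementary facts.
\begin{itemize}
\item[(E1)] A vector space is not the union of two proper subspaces.
\item[(E2)] In a residue class of $\Z^r$ modulo $M$, where $r\geq2$, the vectors whose first two coordinates are coprime in $\Z[1/M]$ are Zariski dense.
\end{itemize}
For (E2), choose a nonzero first coordinate and apply the Chinese remainder theorem to the second.

In the rest of this section, $\beta$ is a nonsingular form on a space of dimension $n$ over $\Q$ or $\Q_\ell$. Let $\Lambda$ be the space of endomorphisms $N$ such that $\beta(x,Ny)$ is symmetric in $x$ and $y$. We write $x\otimes y$ for the endomorphism $z\mapsto\beta(z,y)x$. If a basis $\{u_i\}$ has Gram matrix $G=(\beta(u_i,u_j))$, then $\sum\sigma_{ij}u_i\otimes u_j$ has matrix $\sigma\,\tp G$. It belongs to $\Lambda$ if and only if $\sigma$ is symmetric. We call $\sigma$ its \textit{coefficient matrix}. We define $\partial(N,x)$ by
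\[ \det(N+\lambda\,x\otimes x)=\det N+\lambda\,\partial(N,x). \]
Thus $\partial(N,u_1)=\det G\det\bar\sigma$, where $\bar\sigma$ is obtained from $\sigma$ by deleting the first row and column.

For a basis $e=(e_1,\dots,e_n)$, let $F_k$ be the span of $e_1,\dots,e_k$, and let $\Delta_k$ be the Gram determinant of these vectors, with $\Delta_0=1$. We put
\[ \HH(e)=\{N\in\Lambda\,|\,Ne_k\in e_{k+1}+F_k\ \text{ for } 1\leq k<n\}. \]
The next lemma is a form of the tridiagonalization of Lanczos.

\begin{lem}\label{lem:JACOBI}
Assume that no $\Delta_k$ is zero. Let $v_k$ be the vector in $(e_k+F_{k-1})\cap F_{k-1}^\perp$, and put $a_k=\beta(v_k,v_k)=\Delta_k/\Delta_{k-1}$. Then $\HH(e)$ consists of the endomorphisms
\[ \sum_{k=1}^n b_k\,v_k\otimes v_k+\sum_{k=1}^{n-1}a_k^{-1}(v_k\otimes v_{k+1}+v_{k+1}\otimes v_k) \]
with arbitrary $b_1,\dots,b_n$.
\end{lem}
\Proof
For the basis $\{v_k\}$, the matrix $\tp G$ is upper triangular with diagonal entries $a_k$. Hence $\sigma\,\tp G$ vanishes below the subdiagonal if and only if $\sigma$ does. Its subdiagonal entries are then $\sigma_{k+1,k}a_k$.
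\qed

We now assume only that $n\geq3$ and $\Delta_1\Delta_2\neq0$. We put
\begin{gather*}
F=F_2,\quad a=\Delta_1,\quad\Delta=\Delta_2,\quad h=\Delta/a^2,\\
\omega=\beta(e_2,e_1)-\beta(e_1,e_2),\quad v=v_3,\quad y_0=v_2/a_2.
\end{gather*}
The same argument, applied to the first two columns of $\sigma$, shows that any $N\in\HH(e)$ has the form
\[ N=Z+y_0\otimes v+v\otimes y_0+N^+,\qquad Z=\sum_{i,j\leq2}\tau_{ij}v_i\otimes v_j, \]
where $\tau_{12}=\tau_{21}=1/a$ and $N^+$ is a symmetric tensor on $F^\perp$. Regarding $N^+$ as an endomorphism of $F^\perp$, we put
\[ \gamma=\det N^+,\qquad\alpha=\partial(N^+,v). \]
Let $B$ be the restriction of $Z$ to $F$. It is $N|_F$ followed by the projection to $F$ along $F^\perp$. Since $\beta(v_2,v_1)=\omega$, its matrix in the basis $v_1,v_2$ is
\begin{equation}\label{eq:B}
B=\begin{pmatrix}m&H\\1&s\end{pmatrix},\qquad m=\frac{\Delta\xi}{a},\quad H=h(1+\omega\xi),
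\end{equation}
where $\xi=a^2\tau_{11}/\Delta$ and $s=\omega/a+a_2\tau_{22}$. Note that $m=\beta(e_1,Ne_1)/a$. We put $P=\det B$. If $\xi\neq0$, then $Z$ is determined by $\xi$ and $P$, and we write $Z=Z(\xi,P)$.

Keeping $N^+$ fixed, we consider the family
\begin{equation}\label{eq:FAMILY}
N(\xi,P,y,t)=Z(\xi,P)+y\otimes v+v\otimes y+N^++t\,v\otimes v
\end{equation}
in $\Lambda$, where $y\in F$. The identity
\[ \det\begin{pmatrix}\tau&y\,\tp v\\ v\,\tp y&\sigma\end{pmatrix}
=\det\tau\det\sigma-(\tp y\adj(\tau)y)(\tp v\adj(\sigma)v) \]
gives
\begin{equation}\label{eq:DET}
\det N(\xi,P,y,t)=P(\gamma+\alpha t)-\alpha\rho(y),\qquad\rho(y)=\Delta\,\tp y\adj(\tau)y.
\end{equation}
Here $y$ is written in the basis $v_1,v_2$. We have $\rho(y_0)=\xi$.

Over $\Q_\ell$, we say that $N\in\HH(e)$ is \textit{balanced} if $H\neq0$ and $(s-m)^2/H\in\Z_\ell$. This is an open condition, and it is unaffected by scaling $\beta$. Since $s-m=\trace(B-m)$ and $H=-\det(B-m)$, we have the following criterion.

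\begin{lem}\label{lem:BALANCED}
If $|m|_\ell$ exceeds the absolute values of all entries of the matrix of $B$ in some basis, then $N$ is balanced.
\end{lem}

By a \textit{pair} $(N,w)$ we mean an element $N\in\Lambda$ and a vector $w$ such that the vectors $e_k=N^{k-1}w$ form a basis. We apply the notation above to pairs through this basis. None of the quantities changes if each $e_k$ is altered by an element of $F_{k-1}$.

\section{The case $\det A=0$}
\begin{prop}\label{prop:SINGULAR}
If $\det A=0$, then $\nu(A)\leq3$.
\end{prop}

By Lemma \ref{lem:RANKONE}, we may assume that $\beta$ is non-alternating. Let $r<n$ be the rank of $A$, and let $d_1|\cdots|d_r$ be its nonzero invariant factors. We call a basis $e$ of $L$ a \textit{Smith basis} if $\beta(e_j,\cdot)=0$ for $j>r$ and $\beta(e_j,\cdot)=d_j\varphi_j$ for $j\leq r$, where $\varphi_1,\dots,\varphi_r$ are part of a basis of the dual lattice. In this section, spans and orthogonal complements are taken in $L$.

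\begin{lem}\label{lem:SMITH}
There is a Smith basis such that $F_{k+1}+F_k^\perp=L$ for $0\leq k<n$.
\end{lem}
\Proof
We start from any Smith basis and replace its vectors in order. As long as $k<r$, we also require that $\beta$ be nonsingular on $F_k$ and non-alternating on $F_k^\perp$. Suppose that $e_1,\dots,e_k$ have been chosen. The group $C=L/(F_k+F_k^\perp)$ is trivial if $k=0$, and is a quotient of $F_{k-1}^\perp/F_k^\perp$ otherwise. So it is cyclic, and it is finite if $k<r$. The span $X$ of $e_{k+1},\dots,e_n$ maps onto $C$. We need a new vector $w=e_{k+1}$ in $X$ which generates $C$.

Let $k<r$, and put $\psi(x)=\beta(x,\cdot)/d_{k+1}$ for $x\in X$. If $\psi(w)$ is primitive, choose an integral linear form $\eta$ on the span of $\varphi_{k+1},\dots,\varphi_r$ with $\eta(\psi(w))=1$. Then $X=\Z w\oplus\ker(\eta\psi)$. The Smith normal form of $\psi:\ker(\eta\psi)\to\ker\eta$ extends $e_1,\dots,e_k,w$ to a Smith basis.

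If $k\leq r-2$, we use (E1) to choose $w$ modulo each prime $\ell$ dividing $d_r|C|$, so that $\psi(w)\not\equiv0$ and $w$ is nonzero in $C/\ell C$. By (E2), the generators $w$ of $C$ with $\psi(w)$ primitive are Zariski dense in $X$. Lemma \ref{lem:NONALT}, applied to the projection of $w$ to $F_k^\perp\otimes\Q$, lets us meet the two additional requirements for $k+1$.

If $k=r-1$, we take $w=e_r+z$ with $z$ in the span of $e_{r+1},\dots,e_n$. Then $\psi(w)=\varphi_r$. Since $C$ is finite, the Chinese remainder theorem gives a $z$ for which $w$ generates $C$.

If $k=r$, the theorem of elementary divisors gives a basis of $X$ whose first member generates $C$. For $k>r$ there is no further condition, because $F_k^\perp=F_r^\perp$.
\qed

{\it Proof of Proposition \ref{prop:SINGULAR}.}\quad
Take a basis as in Lemma \ref{lem:SMITH}. For $k=1,\dots,n-1$ in turn, we choose $Ne_k\in e_{k+1}+F_k$ such that
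\[ \beta(e_j,Ne_k)=\beta(e_k,Ne_j)\qquad(j<k). \]
The right hand side is divisible by $d_j$ if $j\leq r$, and both sides vanish if $j>r$. Hence the solutions $Ne_k\in L$ form a coset of $F_{k-1}^\perp$. This coset meets $e_{k+1}+F_k$ because $F_k+F_{k-1}^\perp=L$. We put $Ne_n=0$. Since $\beta(e_n,\cdot)=0$, the form $\beta(x,Ny)$ is symmetric on $L$.

The vectors $e_1,Ne_1,\dots,Ne_{n-1}$ are a basis of $L$. We define an integral bilinear form $S$ by
\[ S(Ne_k,y)=\beta(e_k,y),\quad S(e_1,Ne_k)=\beta(e_k,e_1),\quad S(e_1,e_1)=0 \]
for $k<n$ and $y\in L$. It is symmetric, and $S(Nx,y)=\beta(x,y)$ for all $x,y$. Thus $A=\tp NS$. As $N$ is cyclic, Lemma \ref{lem:CYCLIC} gives $\nu(A)\leq3$.
\qed

\section{Local solutions}
Let $W$ be a $\Z_\ell$-lattice with a nonsingular bilinear form $\beta$, and let $\pi$ generate the ideal $\beta(W,W)$. We define \textit{good} bases by induction on the rank. The empty basis is good. A basis $e$ is good if the following hold for some $j\in\{1,2,3\}$.
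\begin{itemize}
\item[(G1)] The form $\beta/\pi$ is unimodular on $F_j$, so that $W=F_j\oplus F_j^\perp$.
\item[(G2)] $\beta(e_i,e_1)/\pi\equiv0\pmod\ell$ for $i<j$, and $\beta(e_1,e_2)/\pi$ is a unit if $j>1$.
\item[(G3)] The projections of $e_{j+1},e_{j+2},\dots$ form a good basis of $F_j^\perp$.
\end{itemize}
A good basis is thus divided into \textit{blocks}, the first of size $j$. We can start with a block of size one if $\beta/\pi$ is non-alternating modulo $\ell$, and with a block of size two otherwise. Hence $W$ has a good basis with blocks of sizes one and two. Multiplying its members by units keeps a basis good.

\begin{lem}\label{lem:GOOD}
Let $e$ be a good basis of $W\neq0$, and let $c\in\Z_\ell$. There exists $N\in\HH(e)$ such that $NW\subset W$, $\det N=c$ and $\partial(N,e_1)\in\pi\Z_\ell^\times$.
\end{lem}
\Proof
We may scale $\beta$ so that $\pi=1$. We may also ignore the condition $\det N=c$, since it can be met afterwards by adding a multiple of $e_1\otimes e_1$.

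We first construct an endomorphism $Z$ of $F_j$ with $\beta(x,Zy)$ symmetric. If $j>1$, put $Ze_1=e_2$. If $j=3$, choose $Ze_2\in e_3+\Z_\ell e_2$ with $\beta(e_1,Ze_2)=\beta(e_2,e_2)$, as (G2) allows. By (G1), we can choose $Ze_j$ with $\beta(e_i,Ze_j)=\beta(e_j,Ze_i)$ for $i<j$. Modulo $\ell$, the matrix of $e_1\otimes e_1$ on $F_j$ has exactly one nonzero entry, at $(1,j)$. The corresponding cofactor of $Z$ is $\pm1$. So $\partial(Z,e_1)$ is a unit. The coefficient matrix $\tau$ of $Z$ is therefore integral, with $\bar\tau$ unimodular. This proves the lemma if $W=F_j$.

Otherwise let $N^+$ be given by induction on $F_j^\perp$, with determinant one. As a tensor, it defines an endomorphism of $W$ which vanishes on $F_j$. Let $v$ be the projection of $e_{j+1}$ to $F_j^\perp$, and define $y\in F_j$ by $\beta(e_i,y)=\delta_{ij}$. We put
\begin{equation}\label{eq:GLUE}
N=\sum_{i,k\leq j}\tau_{ik}e_i\otimes e_k+y\otimes v+v\otimes y+N^++t\,v\otimes v,
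\end{equation}
where $t=\tp\bar y\,\bar\tau^{-1}\bar y$ and $\bar y$ is $y$ without its first coordinate. If $j=1$, this means $t=0$. Then $N$ preserves $W$. We have $Ne_k=Ze_k+\delta_{kj}v$ for $k\leq j$ and $Ne_k\equiv N^+e_k\pmod{F_{j+1}}$ for $k>j$. Hence $N\in\HH(e)$. Let $\sigma$ and $\sigma^+$ be the coefficient matrices of $N$ and $N^+$. By the choice of $t$, we have $\det\bar\sigma=\det\bar\tau\det\sigma^+$. Thus $\partial(N,e_1)=\partial(Z,e_1)\det N^+$ is a unit.
\qed

\begin{prop}\label{prop:LOCAL}
Let $n\geq3$, and let $A\in M_n(\Z)$ be nonsingular with invariant factors $1=d_1|d_2|\cdots|d_n$. There is a positive divisor $c$ of $d_2$ with the following property. Put
\[ L'=\{y\in L\,|\,Ay\equiv0\pmod c\}, \]
a sublattice of index $c$. For every $\ell$, there is a pair $(N_\ell,w_\ell)$ over $\Q_\ell$ such that
\begin{itemize}
\item[(L1)] $N_\ell L_\ell=L'_\ell$ and $\det N_\ell=c$;
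\item[(L2)] $w_\ell,N_\ell w_\ell,\dots,N_\ell^{n-1}w_\ell$ is a basis of $L'_\ell$ with determinant $c$;
\item[(L3)] every sufficiently close pair with $\Delta_1\Delta_2\neq0$ is balanced.
\end{itemize}
\end{prop}
\Proof
We call $\ell$ \textit{ordinary} if $L_\ell$ has a good basis which begins with a block of size two or with two blocks of size one.

Suppose that $\ell$ is not ordinary. Then some good basis begins with a block $e_1$ of size one. Put $W=e_1^\perp$. The ideal $\beta(W,W)=\pi\Z_\ell$ equals $d_2\Z_\ell$, and $\beta/\pi$ is alternating on $W$ modulo $\ell$. We claim that
\begin{equation}\label{eq:EXCEPTIONAL}
\pi\equiv0,\qquad\beta(W,e_1)\equiv0\pmod\ell.
\end{equation}
If $\pi$ were a unit, a plane in $W$ could serve as a first block of size two. Suppose next that $\beta(W,e_1)\not\equiv0$. Since $\beta/\pi$ has rank at least two on $W/\ell W$, there is $z\in W$ with $\beta(z,e_1)\equiv0$ and $\beta(z,W)/\pi\not\equiv0$. By (E1), there is $y\in W$ such that $\beta(z,y)/\pi$ and $\beta(y,e_1)$ are units. Put
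\[ e'=e_1+z,\qquad y'=y-\frac{\beta(z,y)}{\beta(e',e_1)}e_1. \]
Then $\beta(e',e')$ is a unit, $\beta(e',y')=0$, and
\[ \beta(y',y')\equiv-\frac{\beta(z,y)\beta(y,e_1)}{\beta(e',e_1)}\not\equiv0\pmod{\ell\pi}. \]
The values of $\beta$ on $e'^\perp$ again generate $d_2\Z_\ell$. So $e'$ and $y'$ are two initial blocks of size one, a contradiction. This proves \eqref{eq:EXCEPTIONAL}.

Let $c$ be the product of $\ell^{\ord_\ell d_2}$ over the primes which are not ordinary. We take a good basis $e$ of $L_\ell$ of one of the three kinds just considered. We scale $e_n$ so that the basis has determinant $c$ if $\ell$ is ordinary, and determinant one otherwise.

Case 1. The first block has size two. Take $N_\ell$ from Lemma \ref{lem:GOOD} and put $w_\ell=e_1$. For all nearby pairs, $a\equiv0\pmod\ell$, while $\Delta$ and $\beta(e_1,e_2)$ are units. So $B$ is integral in the basis $e_1,e_2$, and $|m|_\ell>1$. Lemma \ref{lem:BALANCED} gives (L3).

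Case 2. The first two blocks have size one. Then $a$ is a unit, and $a_2$ divides $\beta(L_\ell,v_2)$ and $\beta(L_\ell,v)$. Let $\pi'$ generate $\beta(F^\perp,F^\perp)$, and take $N^+$ on $F^\perp$ from Lemma \ref{lem:GOOD}. In \eqref{eq:B}, choose $m\equiv1\pmod\ell$ with $H=h+\omega m/a\neq0$, and put $s=m+H$. Then $P=m^2+H(m-1)$ is a unit. The endomorphism $N(\xi,P,y_0,t)$ is balanced, and it preserves $L_\ell$ for all $t\in\pi'^{-1}\Z_\ell$. Its determinant is linear in $t$ with leading coefficient $P\alpha\in\pi'\Z_\ell^\times$. We choose $t$ so that this determinant is $c$, and put $w_\ell=e_1$.

Case 3. The prime $\ell$ is not ordinary. Here $L'_\ell=\pi\Z_\ell e_1\oplus W$. Take $N=N_\ell$ of determinant $c$ as constructed in Lemma \ref{lem:GOOD}. By \eqref{eq:GLUE},
\[ N=\lambda\,e_1\otimes e_1+a^{-1}(e_1\otimes v+v\otimes e_1)+N^+, \]
where $v$ is the projection of $e_2$ to $W$ and $\det N^+=1$. Thus $c=\lambda a-\partial(N^+,v)/a$, and $\pi$ divides $\lambda$. Hence $NL_\ell\subset L'_\ell$, and equality holds by comparing indices. The vector $w_\ell=Ne_1$ satisfies (L2).

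Put $J=\pi\Z_\ell e_1+\ell W$. By \eqref{eq:EXCEPTIONAL}, $J$ lies in both kernels of the form $\beta/\pi$ on $L'_\ell$ modulo $\ell$. Moreover $w_\ell\equiv v$ and $Nw_\ell\equiv N^+v\pmod J$. The vectors $v$ and $N^+v$ span the second block, which has size two. The argument of Case 1, applied to $\beta/\pi$ on $L'_\ell$, gives (L3).
\qed

\section{Primitive roots}
We use the following consequence of \cite[Lemma 1]{HB}. Let $u$ and $v>0$ be integers such that
\begin{equation}\label{eq:UV}
16\,|\,v,\qquad\gcd(u,v)=\gcd((u-1)/2,v)=1.
\end{equation}
Then there are $\gg X/(\log X)^2$ primes $p\leq X$ such that $p\equiv u\pmod v$ and every prime factor of $(p-1)/2$ exceeds $X^{1/5}$. The next lemma is proved by the argument of \cite{GM}.

\begin{lem}\label{lem:ARTIN}
Let $g_1,\dots,g_{17}\in\Q^\times$ be multiplicatively independent, and assume \eqref{eq:UV}. For any $Y$, there is a prime $p\equiv u\pmod v$ such that $p>Y$, all prime factors of $(p-1)/2$ exceed $Y$, and some $g_i^2$ generates $(\mathbb{F}_p^\times)^2$.
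\end{lem}
\Proof
Consider the primes $p\leq X$ above at which all $g_i$ are units. The odd number $(p-1)/2$ has at most four prime factors. If no $g_i^2$ is a generator, then five of the $g_i$ are $r$-th powers modulo $p$ for the same prime factor $r$. These five generate a group of order at most $X^{4/5}$. By the box principle, $p$ divides the numerator of $\prod g_i^{k_i}-1$ for some nonzero vector of five exponents with $|k_i|\leq X^{4/25}$. There are $O(X^{4/5})$ such numerators. Each is nonzero and has $O(X^{4/25})$ prime factors. So only $O(X^{24/25})$ primes fail, and it suffices to take $X$ large.
\qed

\begin{prop}\label{prop:CONGRUENCE}
Let $\Sigma$ be a finite set of primes containing $2$, and put $R=\Z[1/\ell:\ell\in\Sigma]$. Let $\Delta\in R^\times$ and $\alpha,\gamma,\omega\in R$. Assume that $\alpha$ and $\gamma$ are coprime, $\alpha\neq0$ and $\alpha\neq\omega$. Let $K$ be a positive integer, and let $\xi_\ell,Q_\ell\in\Q_\ell^\times$ be given for $\ell\in\Sigma$. Then there exist $\xi,Q\in R$, arbitrarily close to $\xi_\ell,Q_\ell$ for all $\ell\in\Sigma$, and a positive multiple $k$ of $K$, such that $\xi(1+\omega\xi)\neq0$ and
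\begin{align}
Q&\equiv\Delta\xi^2-\omega\xi-1\pmod{\xi(1+\omega\xi)},\label{eq:C1}\\
\gamma Q&\equiv1\pmod\alpha,\label{eq:C2}\\
\alpha\xi g^{2k}&\equiv-1\pmod Q,\qquad g=\frac{\Delta\xi^2}{1+\omega\xi}.\label{eq:C3}
\end{align}
\end{prop}
\Proof
Congruences and coprimality refer to $R$ unless the modulus is $M$ or $v$. By \eqref{eq:C1}, $Q$ will be prime to $\xi(1+\omega\xi)$, so \eqref{eq:C3} makes sense. We may assume that each prescribed neighbourhood lies in a single square class.

Choose $q\in R$ such that $q>0$, $q$ is close to $-Q_\ell$ for $\ell\in\Sigma$, $\gamma q\equiv-1\pmod\alpha$, $q$ is prime to $\alpha-\omega$, and $q\omega^2\neq\Delta$. Let $M$ be a high power of the product of the primes which lie in $\Sigma$ or divide $\alpha$. If $p\equiv-1\pmod M$, then $Q=qp$ is close to $Q_\ell$ and satisfies \eqref{eq:C2}.

We call $\xi\in R$ \textit{admissible} if it is close to $\xi_\ell$ for $\ell\in\Sigma$, $\alpha\xi\equiv-1\pmod q$, and $\xi(1+\omega\xi)$ is nonzero and prime to
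\[ \alpha q(q+1)(q\omega^2-\Delta). \]
At a prime dividing $q$, the last condition follows from $1+\omega\xi\equiv(\alpha-\omega)/\alpha$. At any other prime outside $\Sigma$, it excludes at most two residue classes out of at least three. Hence there are admissible elements of either sign.

Let $\xi$ be admissible, and let $p\equiv-1\pmod M$ be a large prime such that $Q=qp$ satisfies \eqref{eq:C1}. We compute the Hilbert symbols $(-\alpha\xi,Q)$. The symbol is trivial at infinity and at the primes dividing $q$. At the primes of $\Sigma$, it is independent of $\xi$ and $p$. By \eqref{eq:C2}, the same holds at the primes dividing $\alpha$. At $p$ it is the Legendre symbol of $-\alpha\xi$. At each remaining prime it equals $(\xi,-1)_\ell$, since $Q\equiv-1\pmod\xi$. We also have
\[ \prod_{\ell\notin\Sigma}(\xi,-1)_\ell=\sgn\xi\prod_{\ell\in\Sigma}(\xi_\ell,-1)_\ell. \]
The product formula therefore gives
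\begin{equation}\label{eq:SIGN}
\left(\frac{-\alpha\xi}{p}\right)=\eta\sgn\xi,
\end{equation}
where $\eta=\pm1$ is independent of $\xi$ and $p$.

We choose successively admissible elements $\xi_1,\dots,\xi_{17}$ of sign $\eta$, so that the numbers $\xi_i(1+\omega\xi_i)$ are pairwise coprime and each $\xi_i$ is divisible by a new prime outside $\Sigma$. The corresponding numbers $g_i$ are multiplicatively independent. The congruence $p\equiv-1\pmod M$ and the seventeen congruences \eqref{eq:C1} for $Q=qp$ define one class $u$ modulo an integer $v$. We have $qu\equiv-1$ modulo the primes dividing $\xi_i$, and $q\omega^2u\equiv\Delta$ modulo those dividing $1+\omega\xi_i$. By admissibility, $u\not\equiv0,1$ modulo these primes. Hence \eqref{eq:UV} holds.

Take $p$ and $i$ from Lemma \ref{lem:ARTIN} with $Y$ large, and put $\xi=\xi_i$ and $Q=qp$. The integer $K'=K\,|(R/qR)^\times|$ is prime to $(p-1)/2$. By \eqref{eq:SIGN}, $-\alpha\xi$ is a square modulo $p$. So \eqref{eq:C3} holds modulo $p$ for some positive multiple $k$ of $K'$. It holds modulo $q$ because $g^{2k}\equiv1$ and $\alpha\xi\equiv-1\pmod q$.
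\qed

\section{The case $\det A\neq0$}
Let $n\geq3$ and $\det A\neq0$. We may assume that the entries of $A$ are coprime and that $A$ is not symmetric. By Lemma \ref{lem:RANKONE}, we may also assume that $A+\tp A$ has rank at least two. Let $c$ and $L'$ be as in Proposition \ref{prop:LOCAL}.

\begin{prop}\label{prop:GLOBAL}
There is a cyclic matrix $N\in M_n(\Z)$ such that $AN$ is symmetric, $\det N=c$ and $NL=L'$.
\end{prop}

This proposition and Proposition \ref{prop:SINGULAR} imply Theorem \ref{thm:MAIN}. Indeed, $c^{-1}AN$ is integral and symmetric, and
\[ A=(c^{-1}AN)\adj(N). \]
Since $\adj(N)\in\Z[N]$, Lemma \ref{lem:CYCLIC} gives $\nu(A)\leq3$. We prove the proposition in three steps.

\subsection{Choice of a basis}
Put $\Omega(x,y)=\beta(y,x)-\beta(x,y)$, and let $\Delta(x,y)$ be the Gram determinant of $x,y$. Let $U$ be the set of vectors $x$ such that $\Omega(x,\cdot)$ is nonzero and does not divide the quadratic form $\Delta(x,\cdot)$. It is a Zariski open cone.

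\begin{lem}\label{lem:U}
The set $U$ is not empty.
\end{lem}
\Proof
Let $b$ be the symmetric part of $\beta$, and put $q_x(y)=b(x,x)b(y,y)-b(x,y)^2$. Then $\Delta(x,y)=q_x(y)+\Omega(x,y)^2/4$. Suppose that $U$ is empty. For generic $x$, the form $q_x$ is nonzero, has rank one less than $b$, and is divisible by $\Omega(x,\cdot)$. So $b$ has rank at most three, and $\Omega(x,\cdot)$ vanishes on the radical of $q_x$. Hence the radical of $b$ lies in that of $\Omega$. Since $\beta$ is nonsingular, $b$ is nonsingular and $n=3$. Let $z\neq0$ lie in the radical of $\Omega$. Then $q_x(z)=0$, that is, $b(x,x)b(z,z)=b(x,z)^2$ for all $x$. This is impossible for a nonsingular ternary form.
\qed

\begin{lem}\label{lem:GENERIC}
In Proposition \ref{prop:LOCAL}, we may assume that $w_\ell\in U$ and that the quantities $\Delta_1,\dots,\Delta_n$, $\xi$, $P$, $\alpha$ and $\alpha-c\omega$ of $(N_\ell,w_\ell)$ are nonzero.
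\end{lem}
\Proof
The quantities $\Delta_k$, $\xi$, $P$, $\alpha$ and $\alpha-\omega\det N$ are rational functions of $(N,w)$, homogeneous in each variable. For the last one, note that $(N,w)\mapsto(\lambda N,\mu w)$ multiplies both terms by $\lambda^{n+1}\mu^2$.

None of these functions is zero. Indeed, repeated use of Lemma \ref{lem:NONALT} gives a basis with all $\Delta_k\neq0$. In the parameters of Lemma \ref{lem:JACOBI}, $\xi$, $P$ and $\alpha$ are nonzero polynomials. Moreover $\det N$ involves $b_1$, while $\alpha$ and $\omega$ do not.

So we can move $(N_\ell,w_\ell)$ slightly to make all of them nonzero and $w_\ell\in U$. Multiplying $N_\ell$ and $w_\ell$ by scalars close to one, we restore the two determinants in (L1) and (L2). The remaining conditions are open.
\qed

Let $\Sigma_0$ be the set of primes which divide $2\det A$ or all entries of $A-\tp A$. For $\ell\notin\Sigma_0$, we have $L'_\ell=L_\ell$, and $\beta$ is unimodular on this lattice. For $\ell\in\Sigma_0$, we fix pairs as in Lemma \ref{lem:GENERIC}.

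\begin{lem}\label{lem:BASIS}
There is a basis $e$ of $L'$ with the following properties.
\begin{itemize}
\item[(B1)] For $\ell\in\Sigma_0$, each $e_k$ is as close as we wish to $N_\ell^{k-1}w_\ell$.
\item[(B2)] If $\ell\notin\Sigma_0$ divides $a\Delta$, then $|a|_\ell<|\Delta|_\ell$ and $\beta(e_1,e_2)\in\Z_\ell^\times$.
\item[(B3)] For $\ell\notin\Sigma_0$, $e$ is a good basis of $L_\ell$.
\end{itemize}
\end{lem}
\Proof
We make all choices subject to (B1). Since $2\in\Sigma_0$, this ensures that $e_1\in U$ and $\Delta_k\neq0$ for all $k$.

By (E2) and the normal form of an alternating form, we can choose $e_1$ so that $\Omega(e_1,\cdot)$ is nonzero modulo every $\ell\notin\Sigma_0$. Take $z\in L'$ with $\Omega(e_1,z)=0$ and $D=\Delta(e_1,z)\neq0$. Take $f\in L'$ close to $N_\ell w_\ell$ for $\ell\in\Sigma_0$, such that $\omega=\Omega(e_1,f)$ is nonzero and has no prime factor outside $\Sigma_0$ in common with $D$. The polynomial $\Delta(e_1,f+\lambda z)$ in $\lambda$ is quadratic with leading coefficient $D$. Hence we can choose $\lambda\in\Z$, close to zero at $\Sigma_0$, so that its value is prime to each $\ell\notin\Sigma_0$ dividing $\omega$. Put $e_2=f+\lambda z$. No prime outside $\Sigma_0$ divides both $\Delta$ and $\omega$. In particular, $e_1$ and $e_2$ span a primitive sublattice $F_2$.

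Let $\ell\notin\Sigma_0$ divide $\Delta$. On $F_2/\ell F_2$ we have $\beta(x,y)=\varphi(x)\varphi'(y)$, and the linear forms $\varphi,\varphi'$ are independent because $\ell\nmid\omega$. By Hensel's lemma, $\beta(x,x)$ has a primitive zero $x_\ell\in F_2\otimes\Z_\ell$ with $\varphi'(x_\ell)=0$. We change $e_1,e_2$ by an element of $\SL_2(\Z)$, close to the identity at $\Sigma_0$, so that $e_1$ is close to $x_\ell$ for all these $\ell$. Then (B2) holds at these primes, and $\beta(e_2,e_1)\equiv0\pmod\ell$. If $\ell\,|\,a$ and $\ell\nmid\Delta$, then (B2) is automatic.

We choose the remaining vectors so that no $\ell\notin\Sigma_0$ divides both $\Delta_k$ and $\Delta_{k+1}$ for $k\geq2$. Suppose that $e_1,\dots,e_k$ have been chosen, where $2\leq k\leq n-2$. If $\ell\notin\Sigma_0$ divides $\Delta_k$, then $\beta$ has corank one on $F_k/\ell F_k$. Let $z$ and $z'$ span its left and right kernels. Modulo $\ell$, $\Delta_{k+1}$ is a nonzero constant times $\beta(z,e_{k+1})\beta(e_{k+1},z')$. By (E1), a congruence on $e_{k+1}$ makes it nonzero. Since $L'/F_k$ has rank at least two, these finitely many congruences and (B1) can be met by a vector which is primitive modulo $F_k$.

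Finally we complete the basis by a vector $e_n$ so that its determinant is $c$. By (L2), we can meet (B1) by altering $e_n$ modulo $F_{n-1}$. The number $\Delta_n=c^2\det A$ has no prime factor outside $\Sigma_0$.

For $\ell\notin\Sigma_0$, divide the basis into blocks ending at the indices $k$ with $\ell\nmid\Delta_k$. Each block has size one or two, except that the first has size three when $\ell\,|\,\Delta$. Conditions (G1)--(G3) follow from the choices above.
\qed

\subsection{An approximate solution}
Let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $a$, and put $R=\Z[1/\ell:\ell\in\Sigma]$. By (B2), the numbers $a$, $\Delta$, $h$ and $c$ are units of $R$.

The set $\HH(e)$ is an affine space over $\Q$. For $\ell\in\Sigma_0$, it has a $\Q_\ell$-point close to $N_\ell$, by (B1) and Lemma \ref{lem:JACOBI}. For $\ell\notin\Sigma_0$, it has a point as in Lemma \ref{lem:GOOD}. The Chinese remainder theorem gives a rational point $N_0\in\HH(e)$ such that $N_0L'\subset L'$, $N_0$ is close to $N_\ell$ for $\ell\in\Sigma_0$, and $\partial(N_0,e_1)\in\Z_\ell^\times$ for $\ell\in\Sigma\smallsetminus\Sigma_0$.

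From now on, $N^+$, $\alpha$, $\gamma$ and the family \eqref{eq:FAMILY} are those of $N_0$. Closeness at $2$ gives $\alpha\neq0$ and $\alpha\neq c\omega$. Since $\beta$ is unimodular on $F_2\otimes R$, the vector $v$ and the endomorphism $N^+$ are integral over $R$. In particular $\alpha,\gamma\in R$.

\begin{lem}\label{lem:COPRIME}
The elements $\alpha$ and $\gamma$ are coprime in $R$.
\end{lem}
\Proof
Suppose that $\ell\notin\Sigma$ divides both, and work modulo $\ell$. Adding $\lambda\,e_1\otimes e_1$ to $N_0$ changes only $\tau$. So \eqref{eq:DET} gives $\det N_0=\partial(N_0,e_1)=0$. The cokernel of $N_0$ is generated by $e_1$. Hence $z=\adj(N_0)e_1$ is a nonzero vector in the kernel. We have $\beta(z,e_1)=\partial(N_0,e_1)=0$ and $\beta(z,N_0x)=\beta(x,N_0z)=0$ for all $x$. Thus $\beta(z,\cdot)=0$, which contradicts $\ell\nmid\det A$.
\qed

\begin{lem}\label{lem:TRIPLES}
For each $\ell\in\Sigma$, there exist $\xi_\ell,P_\ell\in\Q_\ell^\times$ and $t_\ell\in\Q_\ell$ such that $N(\xi_\ell,P_\ell,y_0,t_\ell)$ is balanced, has determinant $c$ and maps $L_\ell$ onto $L'_\ell$.
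\end{lem}
\Proof
If $\ell\in\Sigma_0$, we keep the values $\xi,P$ of $N_0$ and put $t_\ell=(c-\det N_0)/(\alpha P)$. This number tends to zero as $(N_0,e_1)$ tends to $(N_\ell,w_\ell)$. So the assertion holds if the approximations above are close enough.

Let $\ell\in\Sigma\smallsetminus\Sigma_0$. For every element of $\HH(e)$ which preserves $L_\ell$, the matrix of $\Delta B$ in the basis $e_1,e_2$ is integral. By (B2), $|m|_\ell=|a|_\ell^{-1}>|\Delta|_\ell^{-1}$. So the element is balanced by Lemma \ref{lem:BALANCED}, and $\xi\neq0$. Choose $\lambda\in\Z_\ell$ so that $N_0+\lambda\,e_1\otimes e_1$ has determinant $c$. If its $P$ is zero, we change $P$ slightly and solve $P\gamma-\alpha\xi=c$ for $\xi$.
\qed

\subsection{Twisting by a unit}
For $B$ as in \eqref{eq:B} with $H\neq0$, we put $E(X)=(X-m)^2/H$ and
\begin{equation}\label{eq:UNIT}
\varepsilon=E(B)=1+\frac{s-m}{H}(B-m).
\end{equation}
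Then
\[ \det\varepsilon=1,\qquad\trace\varepsilon=2+\frac{(s-m)^2}{H},\qquad E(0)=\frac{\Delta\xi^2}{1+\omega\xi}=g. \]
Let $G$ be the Gram matrix of $v_1,v_2$, so that $B=\tau\,\tp G$. The matrix $B^*=\tau G$ satisfies $\beta(Bx,y)=\beta(x,B^*y)$ on $F$. We put
\[ y_k=E(B^*)^ky_0. \]

For $\ell\in\Sigma$, the trace of $\varepsilon$ lies in $\Z_\ell$ when $(\xi,P)$ is in a small compact neighbourhood of $(\xi_\ell,P_\ell)$, because of the balance condition. The companion matrix of the characteristic polynomial of $\varepsilon$ then lies in the profinite group $\SL_2(\Z_\ell)$. Hence there is an integer $K$ such that $\varepsilon^k$ is as close to one as we wish, uniformly on these neighbourhoods, for all multiples $k$ of $K$. For these $k$, the vector $y_k$ is close to $y_0$ at every $\ell\in\Sigma$.

We apply Proposition \ref{prop:CONGRUENCE} with $\alpha/c$ and $h\gamma/c$ in place of $\alpha$ and $\gamma$, and with $Q_\ell=P_\ell/h$. Put $P=hQ$. Since $m^2-H=h(\Delta\xi^2-\omega\xi-1)$, we obtain the following congruences in $R$:
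\begin{equation}\label{eq:FINAL}
\begin{gathered}
P\equiv m^2-H\pmod{mH},\qquad\gamma P\equiv c\pmod\alpha,\\
\alpha\xi g^{2k}\equiv-c\pmod P.
\end{gathered}
\end{equation}
The first shows that $s=(P+H)/m$ lies in $m+HR$. Thus $B$, $\tau$, $\varepsilon$ and $y_k$ are integral over $R$. Since $m$ and $H$ are coprime, it also shows that $P$ is prime to $H$.

We have $\adj(\tau)B^*=(\det\tau)G\equiv0\pmod P$. Hence $\adj(\tau)E(B^*)\equiv g\adj(\tau)$. Using this congruence and its transpose, we get
\[ \rho(y_k)\equiv g^{2k}\rho(y_0)=g^{2k}\xi\pmod P. \]
By \eqref{eq:FINAL}, $\alpha$ and $P$ are coprime, and both divide $c+\alpha\rho(y_k)-\gamma P$. So
\[ t=\frac{c+\alpha\rho(y_k)-\gamma P}{\alpha P} \]
lies in $R$. We put $N=N(\xi,P,y_k,t)\in\Lambda$. By \eqref{eq:DET}, $\det N=c$. This endomorphism is integral over $R$. At each $\ell\in\Sigma$, it is close to $N(\xi_\ell,P_\ell,y_0,t_\ell)$. Therefore $NL_\ell=L'_\ell$ for every $\ell$, and $NL=L'$.

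It remains to show that $N$ is cyclic. The isomorphism $N:L\to L'$ commutes with $N$, so we may work on $L'$. For $x\in F_2$ we have
\[ Nx=Bx+\psi_k(x)v,\qquad\psi_k(x)=\beta(x,y_k)=\psi_0(\varepsilon^kx). \]
The number $\psi_k(x)$ is the coefficient of $e_3$ in $Nx$, hence an integer. Since $\varepsilon$ commutes with $B$ and has determinant one,
\[ \psi_k\wedge(\psi_k\circ B)=\psi_0\wedge(\psi_0\circ B). \]
By \eqref{eq:B}, this alternating form takes the value $\pm1$ on any basis of the lattice $F_2$. Choose a basis $w,w'$ with $\psi_k(w)=0$. Then $Nw=Bw\in F_2$ and $\psi_k(w')\psi_k(Nw)=\pm1$, so both factors are $\pm1$. Hence $w,Nw$ is a basis of $F_2$, and $N^2w\equiv\pm e_3\pmod{F_2}$. Finally $N-N_0$ maps $L'$ into $F_3$, so $Ne_j\equiv e_{j+1}\pmod{F_j}$ for $3\leq j<n$. Thus $w,Nw,\dots,N^{n-1}w$ is a basis of $L'$. This proves Proposition \ref{prop:GLOBAL} and Theorem \ref{thm:MAIN}.
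\qed

\section{Proof of Theorem \ref{thm:SHARP}}
Let $n\geq3$, and let $e_1,\dots,e_n$ be the standard basis. Define $X$ by $Xe_2=e_1$, $Xe_3=2e_2$, and $Xe_i=0$ for all other $i$. Put $A=1_n+X\in\SL_n(\Z)$. If $A=S_1S_2$ with integral symmetric factors, then $S_1$ is unimodular and $\tp A=S_1^{-1}AS_1$. So $X$ and $\tp X$ would be conjugate under $\GL_n(\Z)$. However,
\[ X(\ker X^2)=\Z e_1,\qquad\tp X(\ker\tp X^2)=2\Z e_3, \]
and only the first of these sublattices is primitive. Hence $\nu(A)=3$ by Theorem \ref{thm:MAIN}.

Let $n=2$. The group $\PGL_2(\Z)$ has a nonabelian free subgroup of finite index, so it is a non-elementary hyperbolic group. By \cite{EF}, such a group has a nonzero homogeneous quasimorphism. This is a real function $\varphi$ with $\varphi(g^k)=k\varphi(g)$ for $k\in\Z$ and $|\varphi(gg')-\varphi(g)-\varphi(g')|\leq D$ for some constant $D$. It is constant on conjugacy classes. If $S\in\GL_2(\Z)$ is symmetric and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, then $JSJ^{-1}=\pm S^{-1}$, so $\varphi(S)=0$. Thus $|\varphi(A)|\leq D\nu(A)$ for all $A\in\GL_2(\Z)$. If $\varphi(A)\neq0$, then $A^{2k}\in\SL_2(\Z)$ and $\nu(A^{2k})\to\infty$ as $k\to\infty$.
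\qed

\end{document}
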